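# Which operads come from operator categories?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick attached an ∞-operad to every operator category. He proved that the $n$-fold wreath power of the category of finite ordered sets, which is a perfect operator category, gives $E_n$. We prove that every perfect operator category having an object with two points gives some $E_n$, $1\le n\le\infty$, and we read off $n$ from the point classifier. Without perfection, we show that the operads which arise are exactly the reduced ∞-operads with a binary operation. Both results follow from a recursive formula for the spaces of operations.

## 1. Introduction

An *operator category* [Bar] is an essentially small category $\Phi$ with finite hom-sets and a terminal object $1$, in which every map $J\to I$ has a fibre $J_i$ over each *point* $i\in|I|:=\Phi(1,I)$. Barwick defines a homotopy theory of $\Phi$-operads. We write $\operatorname{Sym}(\Phi)$ for the symmetrization of the terminal $\Phi$-operad. It is an ordinary ∞-operad, whose algebras are Barwick's $\Phi$-algebras.

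The category $\Phi$ is *perfect* if two conditions hold.

* It has a *point classifier* $(\Omega,t)$: every point $i\in|I|$ is the fibre over $t$ of a unique map $\chi_i:I\to\Omega$.
* The functor $\Phi_{/\Omega}\to\Phi$ taking the fibre over $t$ has a right adjoint.

### Previous results

Let $\mathbf{Ord}$ be the category of finite totally ordered sets. Barwick's main theorem [Bar, §11] states that
$$\operatorname{Sym}(\mathbf{Ord}^{\wr n})\simeq E_n. \tag{1}$$
Thus $E_n$-algebras in spaces are Segal functors on the Leinster category $\Theta_n^{\mathrm{op}}$ of $\mathbf{Ord}^{\wr n}$. This is an ∞-categorical form of a theorem of Batanin [Bat]; see also Berger [Be].

Barwick also obtains $E_\infty$ from finite sets and $A_m$ from $\mathbf{Ord}_{\le m}$, and he relates wreath products to tensor products. Dunn–Lurie additivity gives $E_n$ for the cartesian power $\mathbf{Ord}^n$; see [CH, §3].

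Later work compared and generalized the models for $\Phi$-operads [CHH, BLR]. In another direction, Pratali [Pr] showed that every ∞-operad is a localization of a discrete coloured operad. To my knowledge, $\operatorname{Sym}(\Phi)$ has not been determined for general perfect $\Phi$, and the class of operads of the form $\operatorname{Sym}(\Phi)$ has not been identified.

### New results

Call $\Phi$ *nondegenerate* if some object has two distinct points. In the excluded case $\operatorname{Sym}(\Phi)$ has no operations of arity $\ge2$. Call an ∞-operad *reduced* if it has one colour up to equivalence and its spaces of nullary and unary operations are contractible.

**Theorem A.** *Let $\Phi$ be a nondegenerate perfect operator category. For $a\in|\Omega|$, put $\bar a=\chi_a(t)$, and let $e_a\subseteq1$ be the fibre of $a:1\to\Omega$ over $t$. The subobjects $e_a$ form a finite distributive lattice $L$.*

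1. *If $\bar a=a$ for some $a\ne t$, then $\operatorname{Sym}(\Phi)\simeq E_\infty$.*
2. *Otherwise $\operatorname{Sym}(\Phi)\simeq E_n$, where $n\ge1$ is the length of $L$.*

So the Segal functors on the Leinster category of any such $\Phi$ are the $E_n$-algebras, for an explicit $n\le\infty$.

**Theorem B.** *An ∞-operad is equivalent to $\operatorname{Sym}(\Phi)$ for some nondegenerate operator category $\Phi$ if and only if it is reduced and has a binary operation.*

For a finite set $S$, let $S{\downarrow}\Phi$ be the category of pairs $(I,\ p:S\to|I|)$. Let $\Phi_S$ be the full subcategory where $p$ is *nonconstant*, meaning that it takes at least two values.

**Theorem C.** *Let $\Phi$ be any nondegenerate operator category. Then $\operatorname{Sym}(\Phi)$ is reduced. A map $\operatorname{Sym}(\Phi)\to P$ to a reduced ∞-operad is an equivalence if and only if the composition map*
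$$\partial_SP:=\operatorname*{colim}_{(I,p)\in\Phi_S}\ \prod_{i\in|I|}P(p^{-1}i)\longrightarrow P(S) \tag{2}$$
*is an equivalence whenever $\#S\ge2$.*

Only arities smaller than $\#S$ occur on the left of (2), so this computes $\operatorname{Sym}(\Phi)$ recursively. Theorem C is proved in §3, Theorem B in §4, and Theorem A in §§5–6. Equivalence (1) is used only in the last step of the proof of Theorem A.

Limits and colimits of spaces are homotopy limits and colimits. We write $\mathcal S$ for the ∞-category of spaces and $\|\mathcal C\|$ for the classifying space of $\mathcal C$.

## 2. The universal property of $\operatorname{Sym}(\Phi)$

An *interval inclusion* is a composite of inclusions of fibres. Interval inclusions are monic, and their pullbacks along arbitrary maps exist and are interval inclusions [Bar, §2].

Let $\operatorname{Span}(\Phi)$ be the category with the objects of $\Phi$, whose morphisms are isomorphism classes of spans $I\hookleftarrow K\to J$ with left leg an interval inclusion. A span is *inert* if its right leg is invertible, and *active* if its left leg is invertible. Taking points gives a functor $\operatorname{Span}(\Phi)\to\mathbf{Fin}_*$.

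If $\Phi$ is perfect, there is also the Leinster category. Its morphisms $I\to J$ are pairs $(\chi:I\to\Omega,\ I_\chi\to J)$, where $I_\chi$ is the fibre of $\chi$ over $t$.

Let $\Lambda$ denote either category. We use the following properties. They are immediate for spans, and follow from [Bar, §§5–7] for the Leinster category.

* **(L1)** $\Lambda$ has an (inert, active) factorization system whose active morphisms are the morphisms of $\Phi$.
* **(L2)** There is a functor $\Lambda\to\operatorname{Span}(\Phi)$ which is the identity on $\Phi$, and which preserves and reflects both classes.
* **(L3)** Each point of $I$ underlies exactly one inert morphism $I\rightarrowtail1$.

A *$\Phi$-monoid* in an ∞-operad $P$ is a functor $\Lambda\to P^\otimes$ over $\mathbf{Fin}_*$ that preserves inert morphisms. A functor $A:\Lambda\to\mathcal S$ is *Segal* if the morphisms in (L3) induce equivalences $A(I)\simeq A(1)^{|I|}$.

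**Proposition 2.1.** *$\operatorname{Sym}(\Phi)$ carries the universal $\Phi$-monoid. Its ∞-category of algebras in $\mathcal S$ is the ∞-category of Segal functors on $\Lambda$.*

*Proof.* For the Leinster category, the first assertion follows from Barwick's comparison theorem and its compatibility with change of operator category [Bar, §10].

For spans we use [BLR, Theorem D]. It says that, naturally in an algebraic pattern, the weak Segal fibrations over the pattern (its Lurie-style operads) are equivalent to the complete Segal presheaves on its tree category. Take the pattern $\operatorname{Span}(\Phi)$ with elementary object $1$. Its tree category is the full subcategory of Barwick's $\Delta_\Phi$ on the sequences $I_0\to\dots\to I_m$ with $I_m$ terminal.

A map from a tree to an arbitrary sequence factors uniquely through the fibre over one point of the last term. Hence Barwick's product condition says exactly that a presheaf on $\Delta_\Phi$ is right Kan extended from trees, and his Segal and completeness conditions become those of [BLR]. The two models therefore agree, compatibly with pullback along $\Phi\to\mathbf{Fin}$. Passing to left adjoints gives the universal property for mapping spaces. Cotensoring the target with the categories $[m]$ gives it for ∞-categories of algebras.

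The second assertion follows from [CH, Proposition 5.1], which identifies Segal functors on a cartesian pattern with algebras in the cartesian monoidal structure. By (L3), $\Lambda$ is a cartesian pattern. ∎

The result of [BLR] is needed only to match Barwick's definition for non-perfect $\Phi$. Theorem A does not depend on it: for the one auxiliary category used in §6, the universal property can be taken as the definition of $\operatorname{Sym}$.

## 3. The recursive formula

Let $\rho$ be a $\Phi$-monoid in a one-coloured ∞-operad $P$, and let $\langle S\rangle\in P^\otimes$ consist of $S$ copies of the colour. Define $F_P:S{\downarrow}\Phi\to\mathcal S$ by
$$F_P(I,p)=\{\text{maps }\langle S\rangle\to\rho(I)\text{ lying over }p\}\simeq\prod_{i\in|I|}P(p^{-1}i).$$
Its value at the terminal object is $P(S)$. This defines the map (2).

### Proof of Theorem C

Put $O=\operatorname{Sym}(\Phi)$. The universal monoid $\rho$ factors through the full suboperad on the colour $\rho(1)$. Hence so does the identity of $O$, and $O$ has one colour up to equivalence.

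**Step 1: $O(\varnothing)$ is contractible.** Choose two distinct points of some object, and let $e$ be the fibre of one over the other. Then $|e|=\varnothing$ and $e\to1$ is an interval inclusion, so the products $J\times e$ exist.

Let $\Lambda_e\subseteq\Lambda$ be the full subcategory of objects admitting a map to $e$ in $\Phi$. If $I\in\Lambda_e$, every interval $K$ of $I$ maps uniquely to $e$, so $\Phi(K,J\times e)\cong\Phi(K,J)$. By (L1), $\Lambda(I,J\times e)\cong\Lambda(I,J)$. Thus the inclusion of $\Lambda_e$ is a left adjoint, and restriction to $\Lambda_e$ preserves limits.

A Segal functor $A$ has contractible values on $\Lambda_e$, since its objects have no points. So $\lim_\Lambda A\simeq *$. The terminal algebra is therefore initial, which says that $O(\varnothing)\simeq *$.

**Step 2: adding inert morphisms.** Fix $S\neq\varnothing$. Let $\mathcal A$ have the objects of $S{\downarrow}\Phi$, a morphism $(I,p)\to(I',p')$ being a morphism of $\Lambda$ that carries $p$ to $p'$. The functor $F=F_O$ extends to $\mathcal A$. By Step 1 it inverts inert morphisms, because these only discard factors $O(\varnothing)$.

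We claim that $F$ is left Kan extended from $S{\downarrow}\Phi$. Fix $x=(I,p)$. The relevant comma category has objects $(J,q)\to x$, and its morphisms are active maps over $x$.

Factor such an object as $J\rightarrowtail K\to I$. By (L2), the interval inclusion $K\hookrightarrow J$ is a section of $J\rightarrowtail K$. Also by (L2), an active map $J'\to J$ whose composite to $I$ is active factors uniquely through $K$. So the active maps to $x$ form a coreflective subcategory, and $F$ inverts the counit. Right adjoints are cofinal, and this subcategory has terminal object $\mathrm{id}_x$. The colimit over the comma category is therefore $F(x)$, as claimed.

If $p$ is nonconstant, so is every $q$ above. Hence the claim also holds on the nonconstant parts.

Let $\mathcal E\to\mathcal A$ be the left fibration classified by $F$, and let $\mathcal E'\subseteq\mathcal E$ be its nonconstant part. We have shown that
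$$\bigl(\|\mathcal E'\|\to\|\mathcal E\|\bigr)\ \simeq\ \bigl(\partial_SO\to O(S)\bigr). \tag{3}$$

**Step 3: a consequence of freeness.** Let $G$ be the free $O$-algebra on the set $S$, viewed as a Segal functor. By the free algebra formula [HA, §3.1.3],
$$G(1)=\coprod_k O(k)\times_{h\Sigma_k}S^k .$$
Let $\mathcal G\to\Lambda$ be the left fibration classified by $G$. Its objects are pairs $(I,g)$ with $g=(g_i)_{i\in|I|}$.

Each $g_i$ has a *weight* in $\mathbb N^S$, which counts the occurrences of the generators. Call $g$ *full* if its total weight is $(1,\dots,1)$. Active morphisms preserve total weight. The generators define a natural map $\operatorname{Map}(\langle S\rangle,\rho(-))\to G$. By the displayed formula, it identifies $\mathcal E$ with the full subcategory of $\mathcal G$ on the full objects.

Suppose that $X:\mathcal E\to\mathcal S$ has contractible values on $\mathcal E'$ and inverts all morphisms between objects outside $\mathcal E'$. Let $\widehat X$ be its right Kan extension to $\mathcal G$. We claim that the inert maps to $1$ induce an equivalence
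$$\widehat X(I,g)\simeq\prod_{i\,:\,g_i\text{ full}}X(1,g_i). \tag{4}$$

The left side is a limit over the morphisms out of $I$ that carry $g$ to a full element. By (L1), the inert ones form a coreflective subcategory. So we may take the limit over the inert maps $I\rightarrowtail K$ with $g|_K$ full.

A morphism between two of these does not change the set of points of $K$ having nonzero weight. The indexing category splits as a disjoint union according to this subset of $|I|$.

* If the subset has at least two elements, $X$ has contractible values on the summand.
* If the subset is $\{i\}$, then $g_i$ is full. By (L3), the inert map $I\rightarrowtail1$ at $i$ is terminal in the summand. Since $X$ inverts the morphisms of the summand, its limit there is $X(1,g_i)$.

This proves (4).

By (4), $\widehat X$ classifies a Segal functor over $G$. Its space of sections is $\lim_{\mathcal G}\widehat X=\lim_{\mathcal E}X$. Since $G$ is free, a section is a choice of a lift of each generator. Hence
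$$\lim_{\mathcal E}X\simeq\prod_{s\in S}\widehat X(1,s)\simeq
\begin{cases}X(1,s)&\text{if }S=\{s\},\\ *&\text{if }\#S\ge2.\end{cases} \tag{5}$$

**Step 4: conclusion.** Let $Y$ be any space, regarded also as a constant functor on $\mathcal E$.

If $\#S=1$, then $\mathcal E'$ is empty and we may take $X=Y$. By (5), evaluation at a point is an equivalence $\operatorname{Map}(\|\mathcal E\|,Y)\to Y$. So $O(S)\simeq\|\mathcal E\|$ is contractible, and $O$ is reduced.

Let $\#S\ge2$, and write $k:\mathcal E'\to\mathcal E$ for the inclusion. No morphism enters $\mathcal E'$ from outside. Thus $k_*k^*Y$ has value $Y$ on $\mathcal E'$ and value $*$ elsewhere.

A map $y:\|\mathcal E'\|\to Y$ is a global section of $k_*k^*Y$. The fibre $X$ of $Y\to k_*k^*Y$ over $y$ satisfies the hypotheses of Step 3. By (5), the fibre of
$$\operatorname{Map}(\|\mathcal E\|,Y)\to\operatorname{Map}(\|\mathcal E'\|,Y)$$
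over $y$ is contractible. This holds for all $Y$ and $y$, so by (3) the map $\partial_SO\to O(S)$ is an equivalence.

Conversely, let $O\to P$ be a map to a reduced operad for which the maps (2) are equivalences. If it is an equivalence in arities below $\#S$, then $\partial_SO\to\partial_SP$ is an equivalence, and hence so is $O(S)\to P(S)$. Induction finishes the proof. ∎

### A case in which the recursion can be solved

Let $\Phi[S]\subseteq S{\downarrow}\Phi$ be the full subcategory where $p$ is bijective. For $(I,p)\in S{\downarrow}\Phi$, taking fibres defines a functor on the comma category
$$\Phi[S]_{/(I,p)}\longrightarrow\prod_{i\in|I|}\Phi[p^{-1}i]. \tag{6}$$

Since $O=\operatorname{Sym}(\Phi)$ is reduced, $F_O$ has contractible values on $\Phi[S]$. So $f\mapsto\rho(f)$ defines maps
$$\lambda_{(I,p)}:\|\Phi[S]_{/(I,p)}\|\to F_O(I,p),$$
natural in $(I,p)$ and in $\Phi$. For $I=1$ we write $\lambda_S:\|\Phi[S]\|\to O(S)$.

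**Corollary 3.1.** *Let $\Phi$ be nondegenerate. Suppose that $\|\Phi[S]\|\simeq*$ for $\#S\le1$, and that (6) is a weak homotopy equivalence whenever $p$ is nonconstant. Then all $\lambda_S$, and all $\lambda_{(I,p)}$ with $p$ nonconstant, are equivalences.*

*Proof.* The composite of $f:J\to I$ with the inert map $I\rightarrowtail1$ at $i$ factors as $J\rightarrowtail J_i\to1$, functorially in $f$. Hence $\lambda_{(I,p)}$ is (6) followed by $\prod_i\lambda_{p^{-1}i}$.

Induct on $\#S$, the cases $\#S\le1$ being clear. For nonconstant $p$, the map $\lambda_{(I,p)}$ is an equivalence by induction. So $F_O|_{\Phi_S}$ is left Kan extended from $\Phi[S]$, and Theorem C gives $\|\Phi[S]\|\simeq\partial_SO\simeq O(S)$. ∎

## 4. Proof of Theorem B

If $\Phi$ is nondegenerate, $\operatorname{Sym}(\Phi)$ is reduced by Theorem C. It has an operation of arity at least two, and inserting the nullary operation gives a binary one. We prove the converse.

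Call a one-coloured simplicial operad $P$ *strictly reduced* if $P(0)=P(1)=*$. For $f:S\to I$ write $S_i=f^{-1}i$, and write $z\circ_f(x_i)$ for operadic composition. When $P(0)=*$, inserting the nullary operation defines restrictions $x\mapsto x|_{S'}$ for $S'\subseteq S$. In a strictly reduced operad,
$$\bigl(z\circ_f(x_i)\bigr)|_{S_i}=x_i. \tag{7}$$

**Lemma 4.1.** *Every reduced ∞-operad is presented by a strictly reduced operad in Kan complexes.*

*Proof.* Every ∞-operad is presented by a simplicial operad [CM, CHH]. A simplicial operad with contractible spaces of nullary operations is equivalent to one in which these spaces are points [Mo]. Restricting to one colour and applying $\mathrm{Ex}^\infty$, we obtain a Kan operad $P$ with $P(0)=*$ and $P(1)$ contractible.

Let $R(S)$ be the Bousfield–Kan homotopy limit of the restriction diagram $S'\mapsto P(S')$ on the subsets of $S$. For $f:S\to I$, the maps
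$$P(fS')\times\prod_{i\in I}P(S'\cap S_i)\to P(S')$$
are natural in $S'$, so they induce $R(I)\times\prod_iR(S_i)\to R(S)$. These maps make $R$ an operad: the Bousfield–Kan construction is strictly functorial and preserves products, so the axioms are inherited from $P$. The map $P\to R$ is an equivalence, because $S$ is initial in the indexing category.

We have $R(0)=*$ and $R(1)=P(1)$. The map $R(S)\to R(1)^S$ is restriction of the homotopy limit to the subsets of size at most one. It is therefore a Kan fibration with contractible base. Its fibres over $(\mathrm{id},\dots,\mathrm{id})$ form a suboperad, since $(z\circ_f(x_i))|_s=z|_{fs}\circ x_{fs}|_s$. This suboperad is strictly reduced and equivalent to $R$. ∎

**Construction.** Let $P$ be a strictly reduced simplicial operad with a binary operation. Define a category $\Phi(P)$ as follows.

* An object is a triple $(S,k,x)$, where $S$ is a finite set and $x$ is a $k$-simplex of $P(S)$. We require $k=0$ if $\#S\le1$.
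* A morphism $(S,k,x)\to(I,l,z)$ is either a function $f:S\to I$ taking at most one value, or a nonconstant function $f$ together with a map $\alpha:[k]\to[l]$ in $\Delta$ such that
$$x=(\alpha^*z)\circ_f(x|_{S_i}).$$

To compose morphisms, compose the functions. If the result is nonconstant, then so were both factors, and we compose the maps in $\Delta$ as well. The required equation follows from associativity and (7). This construction is a simplicial variant of the operadic Grothendieck construction of [BM].

The hom-sets are finite, one-element objects are terminal, and the set of points of $(S,k,x)$ is $S$. The fibre over $i$ of a morphism as above is $(S_i,k,x|_{S_i})$, with $k$ replaced by $0$ if $\#S_i\le1$. Indeed, a morphism to $(S,k,x)$ factors through this object exactly when its image lies in $S_i$, and then uniquely. So $\Phi(P)$ is a nondegenerate operator category, functorial in $P$.

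**The spaces of operations.** For $\#S\ge2$, the category $\Phi(P)[S]$ is equivalent to the category of simplices of $P(S)$. For $\#S\le1$ it is equivalent to a point.

Let $p:S\to I$ be nonconstant. By (7), the comma category over $((I,l,z),p)$ is equivalent to the category of simplices of $\Delta^l\times\prod_iP(p^{-1}i)$. Under the last-vertex equivalences, (6) becomes the projection that forgets $\Delta^l$. So Corollary 3.1 gives equivalences, natural in $P$,
$$\operatorname{Sym}(\Phi(P))(S)\simeq P(S). \tag{8}$$

**The operad structure.** Write $NP$ for the ∞-operad presented by $P$, and put $N'P=\operatorname{Sym}(\Phi(P))$.

Suppose first that $P$ is discrete. Send a span out of $(S,k,x)$ to its underlying partial function, labelled by the restrictions of $x$ to the fibres. The defining equation for morphisms makes this a $\Phi(P)$-monoid in $P$, naturally in $P$. The resulting natural map $N'P\to NP$ induces (8), so it is an equivalence.

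Geometric realizations of reduced ∞-operads are computed arity by arity. To see this, use the model of Segal presheaves on trees. For a reduced operad the Segal condition is a finite product condition, and completeness is automatic. Geometric realization commutes with finite products.

Now let $P$ be Kan. Let $P_m$ be the discrete operad of $m$-simplices, and let $P^{\Delta^m}$ be the operad of mapping complexes. We have maps of simplicial objects in strictly reduced operads
$$P_\bullet\longrightarrow P^{\Delta^\bullet}\longleftarrow P,$$
with $P$ constant. In each arity both become equivalences after geometric realization. By (8), this remains true after applying $N'$, as it does after applying $N$. Therefore
$$N'P\ \simeq\ \operatorname*{colim}_{\Delta^{\mathrm{op}}}N'P_\bullet\ \simeq\ \operatorname*{colim}_{\Delta^{\mathrm{op}}}NP_\bullet\ \simeq\ NP.$$
Together with Lemma 4.1, this proves Theorem B. ∎

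## 5. The structure of a point classifier

From now on $\Phi$ is perfect and nondegenerate. We recall the following from [Bar, §5].

There is a monad $T$ on $\Phi$ with $T1=\Omega$, such that maps $I\to TJ$ are pairs $(\chi:I\to\Omega,\ I_\chi\to J)$. Its multiplication $T\Omega\to\Omega$ assigns to $\chi:I\to\Omega$ and $\chi':I_\chi\to\Omega$ a map $\chi*\chi':I\to\Omega$ with fibre $(I_\chi)_{\chi'}$. This operation commutes with restriction along maps $I'\to I$. By the monad axioms it is associative, and the constant maps $t$ are two-sided units.

On $B(I)=\Phi(I,\Omega)$ define
$$\chi\psi=\chi*(\psi|_{I_\chi}),\qquad \chi\le\psi\iff\chi\psi=\psi.$$

**Lemma 5.1.**

1. *$B(I)$ is a monoid, naturally in $I$, and $I_{\chi\psi}=I_\chi\cap I_\psi$. Moreover $\chi\psi=\chi$ if and only if $I_\chi\subseteq I_\psi$.*
2. *The relation $\le$ is a partial order. Comparable elements with the same fibre are equal.*
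3. *If $i$ is a point of $I_\chi$, then $\chi\le\chi_i$.*
4. *There is a simplicial object $\Omega_\bullet$ of $\Phi$ such that $\Phi(I,\Omega_\bullet)$ is naturally the nerve of the poset $B(I)$.*

*Proof.* (1) The first assertions follow directly from the properties of $*$. If $I_\chi\subseteq I_\psi$, then $\chi\psi=\chi*t=\chi$. The converse follows by taking fibres.

(2) Reflexivity follows from (1), and transitivity from associativity. If $\chi\le\psi$, then $I_\psi\subseteq I_\chi$. If these fibres are equal, then $\psi=\chi\psi=\chi$. This also gives antisymmetry.

(3) The fibre of $\chi\chi_i$ is the point $i$, so $\chi\chi_i=\chi_i$ by uniqueness.

(4) The restriction of $\chi*\chi'$ to $I_\chi$ is $t*\chi'=\chi'$. Hence restriction $\{\psi:\psi\ge\chi\}\to B(I_\chi)$ is bijective, with inverse $\chi*-$. It is multiplicative, so it is an isomorphism of posets. A chain $\chi^0\le\dots\le\chi^m$ in $B(I)$ is thus the same as $\chi^0$ together with a chain of $m$ elements in $B(I_{\chi^0})$. By induction, such chains are represented by $\Omega_m=T^m\Omega$. The Yoneda lemma supplies the simplicial structure. ∎

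Put $B=B(1)=|\Omega|$. It is a left regular band, and $L=\{e_a\}$ is its support lattice in the sense of [Br], up to the direction of the order. For points $i,j$ of any object, define the *direction*
$$d(i,j)=\chi_i(j)\in B.$$
The subobject $e_{d(i,j)}$ is the equalizer of $i$ and $j$. For $a\in B$ we have $d(t,a)=a$ and $d(a,t)=\bar a$, so $e_{\bar a}=e_a$.

**Lemma 5.2.**

1. *For $f:I\to J$ we have $d(fi,fj)\le d(i,j)$, with equality if $f$ is monic.*
2. *$d(j,i)=\overline{d(i,j)}$. In particular $a\mapsto\bar a$ is an involution.*
3. *For points $a=(a_r)$ and $b=(b_r)$ of $\Omega_m$, the element $d(a,b)$ is the product of the $d(a_r,b_r)$ in any order. It is also their least upper bound.*
4. *For $a,b\in B$, the element $d(a,b)$ commutes with $b$ and with $\bar a$.*

*Proof.* (1) By Lemma 5.1(3), $\chi_{fi}\circ f\le\chi_i$. Evaluate at $j$. If $f$ is monic, the two equalizers agree, and Lemma 5.1(2) gives equality.

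(2) Taking $f=\chi_i$ in (1) gives $\overline{d(i,j)}\le d(j,i)$. The two sides have the same fibre.

(3) A product $c$ of the $d(a_r,b_r)$ lies below each of their common upper bounds. By (1), $d(a,b)$ is such a bound. The vertex maps $\Omega_m\to\Omega$ are jointly monic, so $c$ and $d(a,b)$ have the same fibre. Hence they are equal.

(4) Apply (3) to the chains $t\le a$ and $b\le b$, and then to the chains $a\le a$ and $t\le b$. ∎

These identities force $B$ to be a set of sign vectors. Similar sign vectors appear in the theory of oriented interval greedoids [ST].

Let $Q$ be a finite poset and $v\in\mathbb R^Q$. Let $Z(v)$ be the largest down-set on which $v$ vanishes. Put $M(v)=\min(Q\setminus Z(v))$; this is the set of minimal elements of the support of $v$. Let $\sigma_Q(v)$ have coordinate $\operatorname{sign}(v_q)$ at each $q\in M(v)$, and $0$ elsewhere.

The image $\Sigma_Q$ of $\sigma_Q$ consists of the vectors in $\{0,\pm1\}^Q$ whose support is an antichain. Order it by
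$$a\le b\iff Z(b)\subseteq Z(a)\ \text{ and }\ a_q=b_q\text{ for all }q\in M(a)\cap M(b). \tag{9}$$

**Proposition 5.3.** *$L$ is a distributive lattice. Let $Q$ be its poset of join-irreducible elements, so that $\#Q\ge1$ is the length of $L$. One of the following holds.*

* **Case I.** *There is an isomorphism of posets $B\cong\Sigma_Q$ under which $t=0$, $\bar a=-a$ and $d(a,b)=\sigma_Q(b-a)$. Moreover, if $q\in M(d(a,b))$, then $a$ and $b$ vanish on $Q_{<q}$.*
* **Case II.** *There is $k\ne t$ with $\bar k=k$, such that $b\mapsto bk$ is monotone and $k\le bk$ for all $b$.*

*Proof.* The finite poset $L$ contains $1$ and is closed under intersection, so it is a lattice. It has at least two elements by nondegeneracy. Lemma 5.1(1), applied in $B(e_c)$, gives
$$e_c\cap e_a\subseteq e_b\iff(ab)|_{e_c}=a|_{e_c}\iff e_c\subseteq e_{d(a,ab)}.$$
So $-\cap e_a$ has a right adjoint on $L$, and $L$ is distributive.

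For $a\in B$ put $Z(a)=\{q\in Q:q\subseteq e_a\}$ and $M(a)=\min(Q\setminus Z(a))$. By Birkhoff's representation theorem, $e_a\mapsto Z(a)$ identifies $L$ with the lattice of all down-sets of $Q$.

Write $a\equiv_qb$ if $a|_q=b|_q$, or equivalently if $q\in Z(d(a,b))$. This is a congruence on the monoid $B$. Lemma 5.1(1), applied in $B(q)$, gives
$$Z(x)\cap Q_{\le q}\subseteq Z(y)\ \Longrightarrow\ xy\equiv_qx. \tag{10}$$
Consequently,
$$xy=yx\ \text{ and }\ Z(x)\cap Q_{\le q}=Z(y)\cap Q_{\le q}\ \Longrightarrow\ x\equiv_qy. \tag{11}$$

*Step 1: signs.* Let $A_q=\{a|_q:q\in M(a)\}$. It is nonempty, since $Q\setminus Q_{\ge q}$ is a down-set.

Suppose that $q\in M(a)\cap M(b)$ and $a\not\equiv_qb$. Then $q\in M(d(a,b))$, so Lemma 5.2(4) and (11) give
$$b\equiv_qd(a,b)\equiv_q\bar a.$$
Thus $A_q$ has at most two elements, and if it has two then the involution exchanges them.

Identify $A_q$ with $\{\pm1\}$ or with $\{1\}$. Define $\beta:B\to\Sigma_Q$ by $\beta(a)_q=a|_q$ for $q\in M(a)$, and $\beta(a)_q=0$ otherwise. Then $Z(\beta a)=Z(a)$, and $\beta(a)_q$ depends only on $a|_q$.

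*Step 2: if $q\in M(\kappa)$ and $Q_{<q}\not\subseteq Z(b)$, then $\kappa b\equiv_qb$.*

Put $c=d(\bar\kappa,b)$. It commutes with $b$ and $\kappa$. For $r<q$ we have $\bar\kappa\equiv_rt$, so $r\in Z(c)$ exactly when $r\in Z(b)$. Neither down-set contains $Q_{<q}$, so neither contains $q$. Hence $c\equiv_qb$ by (11), and $c\kappa\equiv_qc$ by (10). Therefore
$$\kappa b\equiv_q\kappa c=c\kappa\equiv_qc\equiv_qb.$$

*Step 3: if $q\in M(d(a,b))$, then $Q_{<q}\subseteq Z(a)\cap Z(b)$.*

Put $\kappa=d(a,b)$. Since $a$ and $b$ agree on $e_\kappa$, we have $\kappa a=\kappa b$ and $Z(a)\cap Q_{<q}=Z(b)\cap Q_{<q}$. If the assertion failed, Step 2 would give $a\equiv_q\kappa a=\kappa b\equiv_qb$. This contradicts $q\notin Z(\kappa)$.

For such $q$, the restrictions $a|_q$ and $b|_q$ are therefore distinct elements of $\{t|_q\}\sqcup A_q$. So $\beta b-\beta a$ is nonzero at every element of $M(d(a,b))$. It vanishes on $Z(d(a,b))$, whence
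$$Z(\beta b-\beta a)=Z(d(a,b)). \tag{12}$$
In particular $\beta$ is injective.

*Step 4: products and order.* We have $Z(ab)=Z(a)\cap Z(b)$. Let $q\in M(ab)$.

* If $q\in Z(a)$, then $q\in M(b)$ and $ab\equiv_qb$.
* If $q\notin Z(a)$, then $q\in M(a)$ and $ab\equiv_qa$ by (10).

Thus $\beta(ab)=\beta(b)$ exactly when $\beta a\le\beta b$ in the sense of (9). So $\beta$ is an order embedding.

*Step 5: suppose that every $A_q$ has two elements.* Then $\beta(\bar a)=-\beta(a)$. For each $q$ there are elements with $M=\{q\}$ of either sign. By Step 4, their products over antichains give all of $\Sigma_Q$. So $\beta$ is an isomorphism.

Let $q\in M(d(a,b))$. If $\beta(b)_q\neq0$, then $d(a,b)\equiv_qb$ by Lemma 5.2(4) and (11). Otherwise $\beta(a)_q\ne0$, and $d(a,b)\equiv_q\bar a$ for the same reason. Since $\beta(a)_q\ne\beta(b)_q$, in both cases $\beta(d(a,b))_q$ is the sign of $\beta(b)_q-\beta(a)_q$. Together with (12) and Step 3, this gives Case I.

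*Step 6: suppose that some $A_q$ has one element.* Choose $k$ with $M(k)=\{q\}$. Injectivity of $\beta$ gives $\bar k=k$. There is only one sign at $q$, so (9) gives $k\le bk$.

Let $b\le b'$. Then $Z(b'k)\subseteq Z(bk)$. Let $r\in M(bk)\cap M(b'k)$. If $r=q$, the signs at $r$ agree. If $r\ne q$, then by Step 4 we have $r\in M(b)\cap M(b')$, and the signs are those of $b$ and $b'$, which agree. So $bk\le b'k$. This gives Case II. ∎

## 6. Proof of Theorem A

Cases II and I correspond to parts 1 and 2 of the theorem, respectively.

Fix a finite set $S$ with $\#S\ge2$, and fix $s_0\in S$. Let $H$ be the poset of nonconstant functions $h:S\to B$ with $h(s_0)=t$, ordered pointwise. An $m$-simplex of its nerve determines a nonconstant function $p:S\to|\Omega_m|$. Let $\mathcal D\to\Delta^{\mathrm{op}}$ be the category of elements of this nerve.

**Lemma 6.1.** *The functor $\mathcal D\to\Phi_S$, $(m,p)\mapsto(\Omega_m,p)$, is cofinal.*

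*Proof.* By Lemma 5.1(4), the comma category under $(I,q)$ is the category of elements of the nerve of the poset $\{\chi\in B(I):\chi\circ q\in H\}$. By Lemma 5.1(3), this poset has the greatest element $\chi_{q(s_0)}$. ∎

### Case II

Choose $s_1\ne s_0$. Let $\kappa\in H$ take the value $k$ at $s_1$ and $t$ elsewhere. The map $h\mapsto h\kappa$ is monotone, and $h\le h\kappa\ge\kappa$. So $H$ is weakly contractible, and hence so is $\Phi_S$.

The operad $E_\infty$ is terminal, and $\partial_SE_\infty=\|\Phi_S\|\simeq*$. By Theorem C, the map $\operatorname{Sym}(\Phi)\to E_\infty$ is an equivalence.

### Case I

Identify $B$ with $\Sigma_Q$, and put $n=\#Q$ and $V=\mathbb R^Q$. Choose a linear extension $C$ of $Q$. The vector $\sigma_C(v)$ records the position and sign of the first nonzero coordinate of $v$, so $\sigma_C\sigma_Q=\sigma_C$.

The map $\sigma_C:\Sigma_Q\to\Sigma_C$ is monotone. Indeed, if $0\neq a\le b$, then by (9) the first nonzero coordinate of $b$ occurs no later than that of $a$, and the signs agree if the positions do.

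Let $\operatorname{Conf}_S(V)$ be the space of injections $S\to V$. For $R\in\{Q,C\}$ and any $y\in V^S$, put
$$U_R(y)=\{x\in\operatorname{Conf}_S(V):\ \sigma_R(x_{s'}-x_s)\ge\sigma_R(y_{s'}-y_s)\text{ for all }s,s'\},$$
$$W(y)=\{x\in V^S:\ x\text{ is injective on each fibre of }y\}.$$

**Lemma 6.2.** *The inclusions $U_Q(y)\subseteq U_C(y)\subseteq W(y)$ are weak equivalences of open sets.*

*Proof.* Let $w\ne0$. By (9), the inequality $\sigma_R(v)\ge\sigma_R(w)$ says that
$$\text{for each }q\in M(w),\quad v|_{R_{<q}}\ne0\ \text{ or }\ v_qw_q>0, \tag{13}$$
where $M$ is formed in $R$. The set of such $v$ is open and misses $0$. For $q\in M(w)$, the vector $w$ vanishes on $R_{<q}$ and $w_q\neq0$. Hence this set is preserved by $v\mapsto v+\lambda w$ for $\lambda\ge0$, and any compact subset of $V$ is carried into it for large $\lambda$.

It follows that the maps $x\mapsto x+\lambda y$, for $\lambda\ge0$, preserve $W(y)$ and $U_R(y)$. For large $\lambda$ they carry any given compact subset of $W(y)$ into $U_R(y)$. So $U_R(y)\subseteq W(y)$ is a weak equivalence for both choices of $R$. ∎

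**An operator category depending only on $n$.** For $y\in V^I$, put $\delta_y(i,j)=\sigma_C(y_j-y_i)$. Let $\Psi_n$ have as objects the pairs $(I,\delta)$, where $I$ is a finite set and $\delta=\delta_x$ for some $x\in\operatorname{Conf}_I(V)$. A morphism $(I,\delta)\to(I',\delta')$ is a function $f$ with $\delta'(fi,fj)\le\delta(i,j)$ for all $i,j$.

This is a nondegenerate operator category, in which fibres are preimages with the restricted $\delta$. It is a form of Batanin's category of $n$-ordinals [Bat].

The category $\Psi_n[S]$ is equivalent to the opposite of the Fox–Neuwirth poset $\Gamma_S=\{\delta_x:x\in\operatorname{Conf}_S(V)\}$; compare [AH]. Give $\Gamma_S$ the topology whose open sets are the up-sets. We use two results of McCord [Mc]:

* A finite poset with this topology is naturally weakly equivalent to its classifying space.
* A continuous map to such a poset is a weak equivalence if the preimages of the principal up-sets are weakly contractible.

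For $y\in V^S$, put $\Gamma(y)=\{\delta\in\Gamma_S:\delta\ge\delta_y\}$. Its preimage under $\theta:x\mapsto\delta_x$ is $U_C(y)$. If $y$ is injective, then $W(y)=V^S$, so this preimage is weakly contractible by Lemma 6.2. Hence $\theta$ is a weak equivalence over every up-set of $\Gamma_S$.

For an object $(I,\delta_\xi)$ and a map $p:S\to I$, the functor (6) is the opposite of the restriction map $\Gamma(\xi p)\to\prod_i\Gamma_{p^{-1}i}$. Under $\theta$ this corresponds to
$$U_C(\xi p)\subseteq W(\xi p)=\prod_i\operatorname{Conf}_{p^{-1}i}(V),$$
which is a weak equivalence. So Corollary 3.1 applies. For $P=\operatorname{Sym}(\Psi_n)$ and nonconstant $p$, it identifies the map $F_P((I,\delta_\xi),p)\to P(S)$ naturally with
$$\|\Gamma(\xi p)\|\longrightarrow\|\Gamma_S\|\simeq\operatorname{Conf}_S(V). \tag{14}$$

**A functor $\Phi\to\Psi_n$.** For $I\in\Phi$, put $\delta=\sigma_C\circ d$ on $|I|$. We check that $(|I|,\delta)$ is an object of $\Psi_n$.

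For $i\ne j$, the vector $\delta(i,j)=-\delta(j,i)$ is a signed basis vector. Write $i\prec j$ if its sign is positive. Suppose that $j\prec i\prec k$, and put $a=d(i,j)$ and $b=d(i,k)$. Let $q$ be the first position in $C$ at which $a$ or $b$ is nonzero. The first nonzero coordinate of $b-a$ is at $q$, and it is positive. Lemma 5.2(1), applied to $\chi_i$, gives
$$d(j,k)\ge d(a,b)=\sigma_Q(b-a).$$
On each $r$ that precedes $q$ in $C$, both $j$ and $k$ agree with $i$, so $d(j,k)_r=0$. Hence $\delta(j,k)$ is the positive basis vector at $q$.

Thus $\prec$ is a total order, and for $j\prec i\prec k$ the vector $\delta(j,k)$ is the earlier of the basis vectors $\delta(j,i)$ and $\delta(i,k)$. Choose $x$ with $x_{i'}-x_i=\delta(i,i')$ for consecutive $i\prec i'$. Then $\delta=\delta_x$.

By Lemma 5.2(1), the assignment $I\mapsto(|I|,\delta)$ is a functor that preserves the terminal object and fibres and is bijective on points. It induces a map $\operatorname{Sym}(\Phi)\to P$. We verify the criterion of Theorem C for this map.

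**Realizing $\Omega_m$ as a configuration.** Define $\xi:|\Omega_m|\to V$ by $\xi(a)=\sum_ra_r$. We claim that
$$\sigma_Q(\xi b-\xi a)=d(a,b). \tag{15}$$
Put $c=d(a,b)$ and $v_r=b_r-a_r$. By Lemma 5.2(3), $\sigma_Q(v_r)\le c$ and $Z(c)=\bigcap_rZ(v_r)$. So every $v_r$ vanishes on $Z(c)$. At $q\in M(c)$, some $v_r$ is nonzero, and by (9) every $v_r$ that is nonzero at $q$ has sign $c_q$ there. Summing over $r$ proves (15).

**Verifying the criterion.** For $(m,p)\in\mathcal D$, put $U_p=U_Q(\xi p)$. By (15),
$$U_p=\{x\in\operatorname{Conf}_S(V):\ \sigma_Q(x_{s'}-x_s)\ge d(ps,ps')\text{ for all }s,s'\}.$$
By Lemma 5.2(1), these open sets form a diagram of inclusions indexed by $\mathcal D$. By Lemma 6.2, the map $\theta:U_p\to\Gamma(\xi p)$ is a natural weak equivalence. So Lemma 6.1 and (14) identify $\partial_SP\to P(S)$ with
$$\operatorname*{hocolim}_{\mathcal D}U_p\longrightarrow\operatorname{Conf}_S(V). \tag{16}$$

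By the Seifert–van Kampen theorem [HA, Theorem A.3.1], the map (16) is a weak equivalence if, for each $x$, the full subcategory of those $(m,p)$ with $x\in U_p$ is weakly contractible. By the least upper bound property in Lemma 5.2(3), this subcategory is the category of elements of the nerve of
$$H_x=\{h\in H:\ d(hs,hs')\le\sigma_Q(x_{s'}-x_s)\text{ for all }s,s'\}.$$

Define $h_x\in H$ by $h_x(s)=\sigma_Q(x_s-x_{s_0})$. The defining inequality for the pairs $(s_0,s)$ shows that $h\le h_x$ for every $h\in H_x$. To see that $h_x\in H_x$, we need
$$d(\sigma_Qv,\sigma_Qw)\le\sigma_Q(w-v)\qquad\text{for all }v,w\in V.$$
Let $q\in M(d(\sigma_Qv,\sigma_Qw))$. By the last assertion of Case I in Proposition 5.3, both $v$ and $w$ vanish on $Q_{<q}$. So the $q$-coordinates of $\sigma_Qv$ and $\sigma_Qw$ are $\operatorname{sign}v_q$ and $\operatorname{sign}w_q$, and these differ. Their difference has the sign of $w_q-v_q$, so (13) gives the inequality.

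Thus $H_x$ has a greatest element, and (16) is an equivalence. Theorem C gives
$$\operatorname{Sym}(\Phi)\simeq\operatorname{Sym}(\Psi_n). \tag{17}$$

**Identifying the operad.** By (14), the space of binary operations of $\operatorname{Sym}(\Psi_m)$ is $S^{m-1}$. That of $E_\infty$ is contractible.

Apply what we have proved to the perfect operator category $\mathbf{Ord}^{\wr n}$. By (1), its operad is $E_n$, whose space of binary operations is $S^{n-1}$. So it falls under Case I with $\#Q=n$, and (17) gives $\operatorname{Sym}(\Psi_n)\simeq E_n$. Applying (17) to our original $\Phi$ completes the proof of Theorem A. ∎
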